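# Which hearts are locally coherent? t-structures and derived equivalences over commutative noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all compactly generated t-structures over an excellent ring whose heart is locally coherent, and all whose heart is locally noetherian. Over an arbitrary commutative noetherian ring, we classify the t-structures on the bounded derived category of finitely generated modules, and the intermediate compactly generated t-structures that induce derived equivalences. We also answer a question of Hrbek, Nakamura and Šťovíček in the negative.

## 1. Introduction

All rings are commutative and noetherian. A *perversity* on $R$ is an order-preserving map $f:\operatorname{Spec}R\to\mathbb Z\cup\{\pm\infty\}$. Put $\phi(n)=\{p: f(p)\ge n\}$ and

$$D_f^{\le0}=\{X:\operatorname{Supp}H^nX\subseteq\phi(n)\ \forall n\},\qquad D_f^{\ge0}=\{X:\mathbf R\Gamma_{\phi(n)}X\in D^{\ge n}\ \forall n\}.$$

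These are exactly the compactly generated t-structures on $D(R)$ [AJS, Theorem 3.11]. Write $\mathcal H_f=\mathcal H_f(R)$ for the heart. Every $R$-algebra carries the pulled-back perversity, also denoted $f$.

We say that $f$ *restricts* if its truncation functors preserve $D^b_{fg}(R)$. A *gap* is a pair of primes $p\subset q$ with $\operatorname{ht}(q/p)=1$ and $f(q)>f(p)+1$. The absence of gaps is the *weak Cousin condition*.

### Local coherence

Saorín asked when a heart has good finiteness properties. He proved that $\mathcal H_f$ is locally coherent if $f$ restricts, and observed that the converse fails [Sa, Theorem 6.3, Remark 4.6]. The heart is always locally finitely presented [SS]. Hrbek and Pavon proved the converse of Saorín's theorem for bounded $f$ that induce derived equivalences [HP]. Martini and Parra gave a recursive characterization for filtrations of finite length [MP]. Our main result is an explicit criterion with no hypothesis on $f$.

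**Theorem A.** *Let $R$ be excellent and $f$ any perversity. Then $\mathcal H_f$ is locally coherent if and only if the following holds for every prime $q$ with $f(q)$ finite. Let $S=R_q^h$ be the henselization, and put*

$$Z=\{r\in\operatorname{Spec}S: V(r)\text{ contains no gap}\}.$$

*Then every prime $p\notin Z$ of $S$ satisfies*

$$\operatorname{Supp}H^j_Z(S/p)\subseteq\{r:f(r)>f(p)+j\}\quad\text{for all }j.\tag{$C_p$}$$

*Moreover, $\mathcal H_f$ is locally noetherian if and only if it is locally coherent and there are no primes $p\subset q$ of $R$ with $\operatorname{ht}(q/p)=1$ and $f(q)=f(p)+1\in\mathbb Z$.*

For example, every strictly increasing integer-valued perversity has a locally coherent heart. For two-valued perversities, the criterion is a bound on cohomological dimension (Corollary 6.3).

### t-structures on $D^b_{fg}(R)$

The weak Cousin condition is necessary for $f$ to restrict. It is sufficient if $R$ has a dualizing complex [AJS], or if $R$ is CM-excellent of finite dimension [Ta]. Here CM-excellent means universally catenary, with Cohen–Macaulay formal fibres, and with open Cohen–Macaulay loci in all algebras of finite type. The condition is not sufficient in general [HM]. We settle the general case.

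**Theorem B.** *For any $R$ and any integer-valued perversity $f$, the following are equivalent.*

1. *$f$ restricts.*
2. *For each prime $p$, some $s\notin p$ annihilates $H^j_q((R/p)_q)$ for all primes $q$ and all $j<f(q)-f(p)$.*
3. *Both of the following hold.*
   - **(G)** *For each prime $p$ there is $s\notin p$ such that $\operatorname{depth}(R/p)_q\ge f(q)-f(p)$ whenever $q\supseteq p$ and $s\notin q$.*
   - **(F)** *For all $p\subseteq q$ and each prime $P$ of $\Lambda=\widehat{R_q}$ lying over $p$,*
   $$\operatorname{depth}(\Lambda/p\Lambda)_P+\dim\Lambda/P\ge f(q)-f(p).$$

*If $\operatorname{Spec}R$ is connected, these perversities correspond bijectively to the t-structures on $D^b_{fg}(R)$ other than the two trivial ones.*

### Derived equivalences

A bounded $f$ *induces a derived equivalence* if the realization functor $D^b(\mathcal H_f)\to D^b(\operatorname{Mod}R)$ is an equivalence. Equivalently, its cosilting complex is cotilting [PsV]. Every Grothendieck category whose bounded derived category is equivalent to $D^b(\operatorname{Mod}R)$ arises this way ([HM, Theorem 2.3] and [HN]). Known cases include cotilting modules [APST], perversities that restrict [PaV], and codimension functions on quotients of finite-dimensional Cohen–Macaulay rings [HNS].

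**Theorem C.** *For any $R$, a bounded perversity $f$ induces a derived equivalence if and only if*

$$V\big(\operatorname{Ann}H^j_{\phi(n)}(R)\big)\subseteq\phi(n-j)\quad\text{for all }n,j.$$

*If $R$ is CM-excellent, this is equivalent to*

$$f(q)-f(p)\le\operatorname{ht}(q/p)+\operatorname{depth}R_p\quad\text{for all }p\subseteq q.$$

Hrbek, Nakamura and Šťovíček asked whether the (co)silting complex of a codimension function is (co)tilting exactly when $R$ is a quotient of a Cohen–Macaulay ring [HNS, Question 7.8]. They proved this for local rings of dimension at most two.

**Theorem D.** *There is a three-dimensional local unique factorization domain, not a quotient of a Cohen–Macaulay ring, on which height is a codimension function whose silting complex is tilting and whose cosilting complex is cotilting.*

The same ring shows that excellence cannot simply be omitted from Theorem A.

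## 2. Preliminaries

We write $\operatorname{Supp}X=\{p:X_p\ne0\}$ and $\operatorname{depth}X_p=\inf\{j:H^j_p(X_p)\neq0\}$. The annihilator of an object is that of its identity map. The truncation and cohomology functors of $f$ are $\tau_f$ and $H^i_f$. We abbreviate finitely presented and finitely generated to f.p. and f.g. For $M\in\mathcal H_f$ and $s\in R$, the kernel of $s:M\to M$ in $\mathcal H_f$ is $\ker(s|M)$.

We use the following standard facts.

**Generators.** Let $W$ be specialization closed. The objects of $D_f^{\le0}$ supported in $W$ are generated under coproducts, extensions and $[1]$ by the $R/p[-n]$ with $p\in W$ and $n\le f(p)$. This is [AJS, Theorem 3.11] for the filtration $\phi(n)\cap W$.

**Change of rings.** Restriction of scalars and flat base change are t-exact, since they commute with local cohomology. In particular, truncation commutes with localization.

**Depth.** For $X$ bounded below and $V$ specialization closed, $\mathbf R\Gamma_VX\in D^{\ge n}$ if and only if $\operatorname{depth}X_p\ge n$ for all $p\in V$. So such an $X$ lies in $D_f^{\ge0}$ if and only if $\operatorname{depth}X_p\ge f(p)$ for all $p$. For $Y=\tau_f^{<0}X$, the truncation triangle gives

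$$H^j_{\phi(n)}(Y)\cong H^j_{\phi(n)}(X)\ \ (j<n),\qquad H^j_p(Y_p)\cong H^j_p(X_p)\ \ (j<f(p)).\tag{1}$$

If $M\in\mathcal H_f$ and $p$ is minimal in $\operatorname{Supp}M$, then $M_p=\mathbf R\Gamma_pM_p$. Hence $f(p)$ is finite and $M_p$ is a module placed in degree $f(p)$.

**The heart.** The category $\mathcal H_f$ is a locally f.p. Grothendieck category. Its f.p. objects are the summands of the $H^0_fK$ with $K\in D_f^{\le0}$ perfect [SS, Theorem 8.31]. Its direct limits are homotopy colimits [SSV].

**Heights.** Let $R$ be excellent, and let $A$ be a finite $R$-algebra or the henselization of a local ring of $R$. Then $A$ is excellent [EGA, 7.8.3, 18.7.6]. If $p'\subseteq q'$ in $A$ lie over $p\subseteq q$, then $\operatorname{ht}(q'/p')=\operatorname{ht}(q/p)$. For finite algebras this is the dimension formula. For henselizations it follows from catenarity and the equidimensionality of $A/pA$ and $A/qA$. Thus saturated chains contract to saturated chains, with gaps in the same places. Chains lift by going up for finite extensions, and by going down for henselizations.

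**Lemma 2.1.**

(a) *If $X\in D^b_{fg}(R)\cap D_f^{\le0}$, then each $\operatorname{Hom}(X,-[i])$ preserves direct limits in $\mathcal H_f$. In particular $H^0_fX$ is f.p.*

(b) *Flat base change and restriction along finite maps preserve f.p. objects. If $F$ is f.p., $M\in\mathcal H_f$ and $A$ is a flat $R$-algebra, then $\operatorname{Hom}(F,M)\otimes A\cong\operatorname{Hom}(F\otimes A,M\otimes A)$.*

(c) *If $F\in\mathcal H_f$ is f.g., then $\operatorname{Supp}F=V(\operatorname{Ann}F)$. At a generic point $p$ of this set, $F_p$ is a module of finite length placed in degree $f(p)$.*

*Proof.* (a) The closed set $V=\operatorname{Supp}X$ lies in some $\phi(n)$. For $M\in\mathcal H_f$ we have $\operatorname{Hom}(X,M[i])=\operatorname{Hom}(X,\mathbf R\Gamma_VM[i])$ and $\mathbf R\Gamma_VM\in D^{\ge n}$. In the second group we may therefore replace $X$, independently of $M$, by a perfect brutal truncation of a free resolution. Since $\mathbf R\Gamma_V$ preserves homotopy colimits, the first claim follows. The second follows from $\operatorname{Hom}(H^0_fX,M)=\operatorname{Hom}(X,M)$.

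(b) Reduce to $F=H^0_fK$ with $K\in D_f^{\le 0}$ perfect. Then use (a) and flat base change for $\operatorname{Hom}(K,-)$.

(c) Choose an epimorphism $H^0_fK\to F$ with $K$ as above. By (b), it vanishes at $p$ exactly when some $s\notin p$ kills it. The cone of $K\to F$ lies in $D_f^{<0}$, so $H^{f(p)}K_p\to H^{f(p)}F_p$ is onto. ∎

## 3. Finitely generated truncations

The induction below follows the pattern of Deligne, Bezrukavnikov and Kashiwara [AB, Kas]. Steps 1 and 2 are versions of Grothendieck's generic depth formula and finiteness theorem.

**Proposition 3.1.** *Let $X\in D^b_{fg}(R)$, let $B\subseteq\operatorname{Spec}R$ be closed under generization, and put $\Sigma=B\cap\operatorname{Supp}X$. Suppose that $f$ is finite on $\Sigma$, and that (G) and (F) hold with $p,q$ restricted to $\Sigma$. Then there is a triangle $X'\to X\to X''\to$ such that:*

- *$X'$ is a finite iterated extension of complexes $R/r[-n]$ with $r\in\Sigma$ and $n\le f(r)$;*
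- *$X''_q\in D_f^{>0}$ for all $q\in B$.*

*Proof.* Call $q\in\Sigma$ *bad* if $\operatorname{depth}X_q\le f(q)$. Let $W$ be the closure of the set of bad primes.

*Step 1: every generic point $p$ of $W$ is bad.* We have $p\in\Sigma$. Put $t=\operatorname{depth}X_p$ and $Y=\mathbf R\!\operatorname{Hom}(K,X)$, where $K$ is the Koszul complex on generators of $p$. Then $\operatorname{depth}Y_q=\operatorname{depth}X_q$ for $q\supseteq p$, as one sees by applying $\mathbf R\!\operatorname{Hom}_{R_q}(k(q),-)$.

The cohomology modules of $Y$ are f.g. over $R/p$. After inverting some $s\notin p$, they are free over $(R/p)[1/s]$ and vanish in degrees below $t$. Therefore

$$\operatorname{depth}X_q\ge t+\operatorname{depth}(R/p)_q\qquad(q\supseteq p,\ s\notin q).$$

If $t>f(p)$, then (G) shows that a nonempty open subset of $V(p)$ contains no bad prime. This contradicts the choice of $p$.

*Step 2: if $q$ is a generic point of $W$, then $H^j_q(X_q)$ has finite length for $j\le f(q)$.* Put $\Lambda=\widehat{R_q}$. The Matlis dual $K^j$ of $H^j_q(X_q)$ is f.g. over $\Lambda$, and local duality gives

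$$K^j_P\ne0\iff H_P^{\,j-\dim\Lambda/P}(X\otimes\Lambda_P)\ne0.\tag{2}$$

Let $P$ be a nonmaximal prime in $\operatorname{Supp}(X\otimes\Lambda)$. Its contraction $p\subsetneq q$ lies in $\Sigma$ and is not bad. The depth formula for flat local maps [Iy] and (F) give

$$\operatorname{depth}(X\otimes\Lambda_P)=\operatorname{depth}X_p+\operatorname{depth}(\Lambda/p\Lambda)_P>f(q)-\dim\Lambda/P.$$

So $K^j_P=0$ for $j\le f(q)$, which proves Step 2.

*Step 3.* Suppose $W\neq\emptyset$. Let $q$ be a generic point and put $t=\operatorname{depth}X_q\le f(q)$. A nonzero socle element of $H^t_q(X_q)$ defines a map $k(q)[-t]\to X_q$. Clearing denominators gives $R/q[-t]\to X$.

Replace $X$ by the cone of this map. Nothing changes outside $V(q)$, so neither $W$ nor $\operatorname{Supp}X$ grows. The total length of the $H^j_q(X_q)$ with $j\le f(q)$ drops by one. After finitely many replacements $q$ is not bad, and then $q\notin W$ by Step 1. Noetherian induction on $W$ and the octahedral axiom finish the proof. ∎

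**Proof of Theorem B.** For (3)⇒(1), apply Proposition 3.1 with $B=\operatorname{Spec}R$.

Assume (1). The complex $\tau_f^{<0}(R/p[-f(p)])$ lies in $D^b_{fg}(R)$ and vanishes at $p$. So some $s\notin p$ kills it, and formula (1) gives condition (2).

Assume condition (2). Taking $q$ with $s\notin q$ gives (G). For (F), apply formula (2) to $X=R/p$. For $j<f(q)-f(p)$, the element $s\notin P$ kills $K^j$, so $K^j_P=0$. This is the required depth inequality.

Finally, every t-structure on $D^b_{fg}(R)$ is the restriction of one given by a perversity $f$, and this $f$ has no gaps [AJS, Corollaries 3.12 and 4.5]. On a connected spectrum, $f$ is therefore integer-valued or constantly $\pm\infty$. It is unique, because $f(p)$ is the supremum of the $n$ for which $R/p[-n]$ lies in the aisle. ∎

**Corollary 3.2.** *Let $R$ be excellent.*

(a) *The conclusion of Proposition 3.1 holds whenever $f$ is finite on $\Sigma$ and $\Sigma$ contains no gap.*

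(b) *If $F\in\mathcal H_f$ is f.p. and $\operatorname{Supp}F$ contains no gap, then $F\in D^b_{fg}(R)$.*

*Proof.* (a) We have $f(q)-f(p)\le\operatorname{ht}(q/p)$ for $p\subseteq q$ in $\Sigma$. The Cohen–Macaulay locus of $R/p$ is open and nonempty, which gives (G). The ring $\Lambda/p\Lambda$ is equidimensional and $(\Lambda/p\Lambda)_P$ is Cohen–Macaulay. So the left side of (F) equals $\operatorname{ht}(q/p)$.

(b) The perversity is finite at the generic points of $\operatorname{Supp}F$, hence on all of it. Let $F$ be a summand of $H^0_fK$, with $K\in D_f^{\le0}$ perfect. Let $X$ be the tensor product of $K$ with the Koszul complex on generators of $I=\operatorname{Ann}F$. Then $F$ is a summand of $H^0_fX=H^0_fK/I\,H^0_fK$. Since $\operatorname{Supp}X\subseteq\operatorname{Supp}F$, part (a) shows that $H^0_fX\in D^b_{fg}(R)$. ∎

## 4. A splitting lemma

Let $(S,\mathfrak m)$ be local with $f(\mathfrak m)$ finite, and define $Z$ as in Theorem A. It is specialization closed, it contains $\mathfrak m$, and $f$ is finite on it. Condition $(C_p)$ is automatic if $f(p)=-\infty$. Otherwise it says that

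$$\mathbf R\Gamma_Z(S/p)[-f(p)]\in D_f^{<0}.$$

Call $X\in D(S)$ *negligible* if $\mathbf R\Gamma_ZX\in D_f^{<0}$, and $\operatorname{Hom}(X,T[j])=0$ for all $j\le1$ and all $T\in\mathcal H_f$ supported in $Z$. Negligible objects are closed under extensions and $[1]$.

**Lemma 4.1.** *Let $W\supseteq Z$ be specialization closed, and assume $(C_p)$ for all $p\in W\setminus Z$.*

(a) *Every saturated chain from a prime of $W\setminus Z$ to a prime of $Z$ contains a gap.*

(b) *Let $M$ be a f.g. module and $n\in\mathbb Z$. If every minimal prime $p$ of $M$ lies in $W\setminus Z$ and has $f(p)\ge n$, then $M[-n]$ is negligible.*

(c) *The functor $\mathbf R\Gamma_Z$ is t-exact on complexes supported in $W$. For $M\in\mathcal H_f$ supported in $W$, the map $\mathbf R\Gamma_ZM\to M$ is a split monomorphism.*

*Proof.* (a) The chain has a step $p\subset r$ with $p\notin Z$ and $r\in Z$. Then $H^1_Z(S/p)_r=H^1_r((S/p)_r)\ne0$, so $f(r)>f(p)+1$.

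(b) Filter $M$ by modules $S/p$. If $p\in Z$, then $f(p)\ge n+2$ by (a). So $S/p[-n]$ is supported in $Z$ and lies in $D_f^{\le-2}$, and is therefore negligible.

If $p\notin Z$, then $V(p)\cap Z\subseteq\phi(n+2)$ by (a). So $\mathbf R\Gamma_{V(p)}T\in D^{\ge n+2}$ for every $T\in\mathcal H_f$ supported in $Z$. This gives $\operatorname{Hom}(S/p[-n],T[j])=0$ for $j\le1$. The other requirement follows from $(C_p)$.

(c) The functor $\mathbf R\Gamma_Z$ preserves $D_f^{\ge0}$, since local cohomology functors commute. Each generator $X=S/p[-n]$, with $p\in W$ and $n\le f(p)$, is either supported in $Z$ or negligible. In both cases $\mathbf R\Gamma_ZX\in D_f^{\le0}$. This proves t-exactness.

Let $LX$ be the cone of $\mathbf R\Gamma_ZX\to X$. For a generator $X$, either $LX=0$, or $LX$ is an extension of $\mathbf R\Gamma_ZX[1]\in D_f^{\le-2}$ by the negligible object $X$. Hence $\operatorname{Hom}(LX,T[j])=0$ for $j\le1$ and $T$ as above. This property passes to all $X\in D_f^{\le0}$ supported in $W$. In particular, the connecting map $LM\to\mathbf R\Gamma_ZM[1]$ is zero. ∎

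## 5. Theorem A: sufficiency

Assume that $R$ is excellent and that all the conditions $(C_p)$ of Theorem A hold.

Say that $G\in\mathcal H_f$ is $FP_2$ if it is f.p. and every epimorphism from an f.p. object onto $G$ has f.p. kernel. Taking pullbacks shows that $FP_2$ objects are closed under extensions and under quotients by f.p. subobjects.

An f.p. object $G$ is $FP_2$ if $\operatorname{Ext}^1(G,-)$ preserves direct limits. This follows from the five lemma, because $\varinjlim\operatorname{Ext}^1(F,M_i)\to\operatorname{Ext}^1(F,\varinjlim M_i)$ is injective for every f.p. object $F$ [Sa, Proposition 3.5].

**Proposition 5.1.** *For every prime $q$ with $f(q)$ finite, there is an $FP_2$ object $G\in\mathcal H_f(R)$ supported in $V(q)$ such that $G_q\cong k(q)[-f(q)]$ and $\ker(s|G)$ is f.p. for all $s\notin q$.*

*Proof.* Subtracting a constant, assume $f(q)=0$. Let $A$ be the normalization of $R/q$, a finite $R$-algebra. Put

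$$B=\{r\in\operatorname{Spec}A:\operatorname{Spec}A_r\text{ contains no gap}\}.$$

This set is closed under generization, and $f$ is finite on it. Let $\mathcal E\subseteq D^b_{fg}(A)\cap D_f^{\le0}$ consist of the finite iterated extensions of complexes $A/r[-n]$ with $r\in B$ and $n\le f(r)$.

For a prime $\mathfrak n$ of $R$ with $f(\mathfrak n)$ finite, put $S=R^h_{\mathfrak n}$. Then $A\otimes_RS=\prod_iA_i$, where $A_i=A^h_{\mathfrak n_i}$ and the $\mathfrak n_i$ are the primes of $A$ over $\mathfrak n$. Each $A_i$ is normal and local, hence a domain. Lemma 4.1 applies to $S$ with $W=\operatorname{Spec}S$.

*Step 1: if $X\in\mathcal E$ and $\mathfrak n_i\notin B$, then $X\otimes_AA_i$ is negligible over $S$.*

We may assume $X=A/r[-n]$. Every prime $r'$ minimal over $rA_i$ lies over $r$, so $f(r')\ge n$. By Lemma 4.1(b), it suffices to show that the contraction of $r'$ to $S$ is not in $Z$.

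Suppose it is in $Z$, and take a maximal chain of $A_i$ through $r'$. The chain has no gap above $r'$. It has none below $r'$ either, because $r\in B$. Applying Lemma 4.1(a) to its contraction shows that $\ker(S\to A_i)\in Z$. Thus $\operatorname{Spec}A_i$ has no gap, and neither does $\operatorname{Spec}A_{\mathfrak n_i}$. This contradicts $\mathfrak n_i\notin B$.

*Step 2: if $X\in\mathcal E$ and $Q\in D(A)$ is supported outside $B$, then $\operatorname{Hom}(Q,H^0_fX[j])=0$ for all $j$.*

The complex $H^0_fX$ is bounded below, since $f\ge0$ on $\operatorname{Spec}A$. So it suffices to show that it has infinite depth at each prime outside $B$. This is clear where $f=\infty$. Any other such prime is an $\mathfrak n_i$ as above. Step 1 and Lemma 4.1(c) give

$$\mathbf R\Gamma_Z(H^0_fX\otimes_AA_i)=H^0_f\,\mathbf R\Gamma_Z(X\otimes_AA_i)=0.$$

Since $Z$ contains the closed point, the claim follows by faithful flatness of $A_{\mathfrak n_i}\to A_i$.

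*Step 3: construction of $G$.*

Apply Corollary 3.2(a) to $A[-1]$ and $B$, and let $X$ be the third term of the resulting triangle, shifted by $[1]$. Then $X\in\mathcal E$, and $X_r\cong H^0_f(A_r)$ for all $r\in B$. Put $G=H^0_fX$. The map $X\to G$ is an isomorphism at every prime of $B$. As an object over $R$, $G$ is f.p., is supported in $V(q)$, and has $G_q=k(q)$.

*Step 4: $\ker(s|G)$ is f.p.*

Apply Corollary 3.2(a) to $\operatorname{cone}(s:X\to X)[-1]$. We obtain $X'\in\mathcal E$ and a map $H^0_fX'\to\ker(s|G)$ in $\mathcal H_f(A)$ whose kernel and cokernel are supported outside $B$.

By Step 2 for $X'$, the kernel is zero and the cokernel is a direct summand of $\ker(s|G)\subseteq G$. By Step 2 for $X$, the cokernel is zero too. So $\ker(s|G)\cong H^0_fX'$, which is f.p. over $R$.

*Step 5: $G$ is $FP_2$ over $R$.*

For $M\in\mathcal H_f(R)$, the truncation triangle of $X$ in $D(R)$ gives an exact sequence

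$$0\to\operatorname{Ext}^1(G,M)\to\operatorname{Hom}(X,M[1])\xrightarrow{H_f^{-1}}\operatorname{Hom}(H_f^{-1}X,M).$$

By Lemma 2.1(a), it suffices to show that the last map is zero.

Let $u:X\to M[1]$, and suppose that the image $I$ of $H_f^{-1}u$ is nonzero. Choose $\mathfrak n$ minimal in $\operatorname{Supp}I$. Then $f(\mathfrak n)$ is finite; put $S=R_{\mathfrak n}^h$. The object $I\otimes S$ is nonzero and supported at the closed point. So it is a subobject of $T=\mathbf R\Gamma_Z(M\otimes S)$. Composing $u\otimes S$ with the retraction from Lemma 4.1(c) gives a map

$$v:\bigoplus_iX\otimes_AA_i\to T[1]\qquad\text{with }H_f^{-1}v\ne0.$$

By Step 1, $v$ vanishes on the summands with $\mathfrak n_i\notin B$. The other summands lie in the heart, so $H_f^{-1}$ vanishes on them. This is a contradiction. ∎

**Proof of sufficiency.** We show that every f.p. object $F$ is $FP_2$. Then every f.g. subobject of an f.p. object is f.p., which is local coherence.

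Use noetherian induction on $W=\operatorname{Supp}F$. Fix a generic point $q$ of $W$, and use a second induction on the length of $F_q$. Take $G$ as in Proposition 5.1. By Lemma 2.1 there is a map $u:G\to F$ with $u_q$ a monomorphism.

By induction, $\operatorname{coker}u$ is $FP_2$. Hence $\operatorname{im}u$ is f.p. and $\ker u$ is f.g. Since $(\ker u)_q=0$, we have $\ker u\subseteq\ker(s|G)$ for some $s\notin q$.

The object $\ker(s|G)$ is f.p. and is supported in a proper closed subset of $W$. By induction, its quotient by $\ker u$ is $FP_2$, so $\ker u$ is f.p. Therefore $\operatorname{im}u=G/\ker u$ is $FP_2$, and so is the extension $F$. ∎

## 6. Theorem A: necessity and consequences

**Lemma 6.1.** *If $\mathcal H_f(R)$ is locally coherent, so is $\mathcal H_f(A)$ whenever $A$ is a finite $R$-algebra, a localization of $R$, or some $R_q^h$.*

*Proof.* It suffices to find a class of f.p. generators, closed under finite sums, such that all maps between its members have f.g. kernel.

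For finite $A$, take all f.p. objects. By Lemma 2.1(b), such a kernel is f.g. over $R$, hence over $A$.

For flat $A$, the objects $F\otimes A$ with $F$ f.p. generate, by adjunction. The maps between them form the groups $\operatorname{Hom}(F_1,F_2)\otimes A$. If $A$ is a localization, every such map is, up to a unit, extended from $R$. So its kernel is f.p.

If $A=R_q^h$, the map is extended from a local étale neighbourhood $R'$ of $R_q$, over which $A$ is flat. The ring $R'$ is a localization of a finite $R_q$-algebra, so the previous cases apply to it. Again the kernel is f.p. ∎

**Lemma 6.2.** *Let $(S,\mathfrak m)$ be an excellent henselian local domain. Suppose that $f$ is integer-valued and $\mathcal H_f(S)$ is locally coherent. If some maximal chain of primes has no gap, then $\operatorname{Spec}S$ has no gap.*

*Proof.* Induct on $d=\dim S$; the case $d\le1$ is trivial. The normalization of $S$ is finite and local, so by Lemma 6.1 we may assume that $S$ is normal. Then $\widehat S$ is a domain. Assume also $f(0)=0$.

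*Suppose $d=2$*, and that there is a gap. Then $f(\mathfrak m)=2$, some height one prime $r_1$ has $f(r_1)=1$, and some height one prime $r_2$ has $f(r_2)\in\{0,2\}$.

Let $K$ be the fraction field, and define a subring $S'\subseteq K$ by $S'/S=\Gamma_{\phi(2)}(K/S)$. Then $S'\in\mathcal H_f$ and $(S'/S)[-1]\in D_f^{<0}$. So $S'=H^0_fS$ is f.p. in the heart.

For $0\ne s\in S$, put $N=\ker(s|S')$, so that $N[1]=\tau_f^{<0}(S'/sS')$. By local coherence, $N$ is f.p. It is supported in $\phi(1)$, which contains no gap. Hence $N\in D^b_{fg}(S)$ by Corollary 3.2(b).

- *Suppose that $r_2$ can be chosen with $f(r_2)=2$.* Take $s\in r_1$. By (1), the $S'$-module $E=\Gamma_{\phi(1)}(S'/sS')$ is isomorphic to $H^1N$, so it is f.g. over $S$. It is nonzero at $r_1$. The Hartshorne–Lichtenbaum theorem gives $H^2_{r_2}(S)=0$. So the ring $D=\Gamma(\operatorname{Spec}S\setminus V(r_2),\mathcal O)$ satisfies $r_2D=D$ [BS, 8.2.1, 6.3.5]. As $D\subseteq S'$, we get $\mathfrak mS'=S'$ and hence $\mathfrak mE=E$. This contradicts Nakayama's lemma.

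- *Otherwise $\phi(2)=\{\mathfrak m\}$, so $S'=S$ and $f(r_2)=0$.* Take $s\in r_2$. Since $N_{r_2}=0$, some $t\notin r_2$ kills $N$. By (1), $t$ kills $H^1_{\mathfrak m}(S/sS)$, and hence its quotient $H^1_{\mathfrak m}(S/r_2)$. But this module is nonzero and $t$-divisible, a contradiction.

*Suppose $d\ge3$.* Call a height one prime *good* if it lies on a maximal chain without gaps. If $r$ is good, then $V(r)$ has no gap, by induction applied to $S/r$. So it suffices to show that all height one primes are good.

Suppose a good prime $r$ and a height one prime $r'$ lie in a common nonmaximal prime $q$. Then $S_q^h$ is a domain of smaller dimension with a maximal chain without gaps. By induction its spectrum has no gap, so neither does $\operatorname{Spec}S_q$. Since $V(q)\subseteq V(r)$ has no gap, $r'$ is good.

Now let $r$ be good, let $r'$ be any height one prime, and choose $0\ne s\in r\cap r'$. By Grothendieck's connectedness theorem [BS, §19.2], the punctured spectrum of $\widehat S/s\widehat S$ is connected. So is its image, the punctured spectrum of $S/sS$. By the previous paragraph, every minimal prime of $sS$ is therefore good. In particular $r'$ is good. ∎

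**Proof of necessity.** By Lemma 6.1, $\mathcal H_f(S)$ is locally coherent for $S=R_q^h$. Suppose $(C_p)$ fails, and choose $p\notin Z$ maximal with this property. Then $f(p)$ is finite. Replacing $S$ by $S/p$ and subtracting a constant, we may assume that $p=0$ and $f(0)=0$. Lemma 4.1 now applies with $W=\operatorname{Spec}S\setminus\{0\}$.

We have $f\ge2$ on $Z$. Indeed, if $r\in Z$ and $f(r)\le1$, then a maximal chain through $r$ has no gap, and Lemma 6.2 gives $0\in Z$.

Put $F=H^0_fS$ and $N=\mathbf R\Gamma_ZF$. The complex $\tau_f^{<0}S$ is supported in $W$. So Lemma 4.1(c) gives a triangle

$$Y\to\mathbf R\Gamma_ZS\to N\to\qquad\text{with }Y\in D_f^{<0}.$$

Since $(C_0)$ fails, $N\ne0$. Choose $r$ minimal in $\operatorname{Supp}N\subseteq Z$. We have $Y\otimes^{\mathbf L}k(r)\in D^{\le f(r)-1}$ and $\mathbf R\Gamma_ZS\otimes^{\mathbf L}k(r)=k(r)$. As $f(r)\ge2$, it follows that

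$$N\otimes^{\mathbf L}k(r)\in D^{\le f(r)-2}.\tag{3}$$

Choose $0\ne s\in r$ and put

$$E=\operatorname{cone}(s:N\to N)=\mathbf R\Gamma_Z\operatorname{cone}(s:F\to F).$$

By Lemma 4.1(c), $E$ lies in $f$-degrees $-1$ and $0$, and its two cohomology objects are summands of the kernel and cokernel of $s$ on $F$. By local coherence they are f.p. So by Lemma 2.1(c), $E_r$ has ordinary cohomology of finite length, concentrated in degrees $f(r)-1$ and $f(r)$.

Also $E_r\ne0$, since the cohomology of $N_r$ is nonzero and $s$-power torsion. By Nakayama's lemma, $E\otimes^{\mathbf L}k(r)$ has nonzero cohomology in some degree $\ge f(r)-1$. This contradicts (3). ∎

**Proof of the noetherian statement.** If $\mathcal H_f$ is locally noetherian, then it is locally coherent and its f.p. objects are noetherian. Suppose that $\operatorname{ht}(q/p)=1$ and $f(q)=f(p)+1\in\mathbb Z$. Put $F=H^0_f(R/p[-f(p)])$ and choose $s\in q\setminus p$. Then

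$$\ker(s^k|F)_q=\big(R/(p+s^kR)\big)_q[-f(q)].$$

So these kernels form a strictly ascending chain in the f.p. object $F$, a contradiction.

Conversely, assume local coherence and that there is no such pair. In Proposition 5.1, $f$ is then constant on $B$. So for $s\notin q$, the object $\ker(s|G)$ vanishes on $B$, and it is zero by Step 2.

We show that every f.p. object $F$ is noetherian, by the double induction at the end of §5. A nonzero f.g. subobject $N\subseteq G$ is not killed by any $s\notin q$, so $N_q=G_q$. Thus $G/N$ is f.p. with smaller support, hence noetherian. It follows that every subobject of $G$ is f.g. So both $\operatorname{im}u$ and $\operatorname{coker}u$ are noetherian, and so is $F$. This completes the proof of Theorem A. ∎

**Corollary 6.3.** *Let $R$ be excellent.*

(a) *If $f$ is integer-valued and strictly increasing, for example $f=\operatorname{ht}$, then $\mathcal H_f$ is locally coherent.*

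(b) *Let $V$ be specialization closed and $n\ge1$. Let $f$ equal $n$ on $V$ and $0$ elsewhere. Then $\mathcal H_f$ is locally coherent if and only if $n=1$ or $H^j_V(R)=0$ for all $j\ge n$.*

*Proof.* (a) In $(S,\mathfrak m)=R^h_q$ we have $f(\mathfrak m)-f(p)\ge\dim S/p$, with equality exactly for $p\in Z$. So $f(r)-f(p)>\operatorname{ht}(r/p)$ whenever $p\notin Z$ and $p\subset r\in Z$. Grothendieck's vanishing theorem gives $(C_p)$.

(b) There are no gaps in $\operatorname{Spec}R_q^h$ if $n=1$ or $q\notin V$. Otherwise $Z$ is the preimage of $V$, and $(C_p)$ says that $H^j_Z(S/p)=0$ for $j\ge n$. This vanishing is automatic for $p\in Z$. It holds for all $p$ exactly when it holds for the module $S$: use a prime filtration in one direction, and $\mathbf R\Gamma_Z(S/p)=\mathbf R\Gamma_ZS\otimes^{\mathbf L}S/p$ in the other. Conclude by faithful flatness. ∎

## 7. Derived equivalences

**Proof of Theorem C.** Since $f$ is bounded, it defines a bounded t-structure on $D^b(\operatorname{Mod}R)$. By the effaceability criterion [BBD, 3.1.16], realization is an equivalence if and only if

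$$\operatorname{Hom}(M,E[n])=0\quad\text{for all }n>0,\ M\in\mathcal H_f,\text{ and injective }E\in\mathcal H_f.\tag{4}$$

*Step 1.* For $E$ injective, Brown representability gives $C_E\in D_f^{\ge0}$ with

$$\operatorname{Hom}(X,C_E)\cong\operatorname{Hom}_{\mathcal H_f}(H^0_fX,E)$$

naturally in $X$. If $C_E\in D_f^{\le0}$, then $C_E\cong E$, and (4) holds for $E$. Conversely, (4) implies that the canonical map $E\to C_E$ is inverted by every $\operatorname{Hom}(M[n],-)$ with $M\in\mathcal H_f$. It is then inverted by every $\operatorname{Hom}(R[n],-)$, so it is an isomorphism.

Thus (4) says that $H^iC_E=\operatorname{Hom}(H_f^{-i}R,E)$ is supported in $\phi(i)$ for all $i$ and $E$. This module is killed by $\operatorname{Ann}H_f^{-i}R$. An embedding of $H_f^{-i}R$ into an injective is an element with exactly that annihilator. So (4) is equivalent to $V(\operatorname{Ann}H_f^{-i}R)\subseteq\phi(i)$ for all $i$.

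In a triangle, the product of the annihilators of the outer terms kills the middle term. Since $\phi$ is decreasing, (4) is therefore equivalent to

$$V(\operatorname{Ann}\tau_f^{\le-i}R)\subseteq\phi(i)\quad\text{for all }i.\tag{5}$$

*Step 2.* Put $Y=\tau_f^{\le-i}R$. We claim that

$$V(\operatorname{Ann}Y)=\bigcup_{n-j\ge i}V\big(\operatorname{Ann}H^j_{\phi(n)}(R)\big).\tag{6}$$

The inclusion $\supseteq$ follows from (1), suitably shifted.

For the other inclusion, note that $Y$ is bounded. So $\operatorname{End}(Y)=\operatorname{Hom}(Y,R)$ has a finite filtration by subquotients of the modules $\operatorname{Hom}(H^k(Y)[-k],R)$. As $H^kY$ is supported in $\phi(k+i)$, this module equals

$$\operatorname{Hom}\big(H^k(Y)[-k],\ \tau^{\le k}\mathbf R\Gamma_{\phi(k+i)}R\big),$$

where $\tau^{\le k}$ is the standard truncation. It is killed by $\prod_{j=0}^k\operatorname{Ann}H^j_{\phi(k+i)}(R)$. This proves (6). Together, (5) and (6) give the first assertion.

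*Step 3.* Let $R$ be CM-excellent, and let $V,V'$ be specialization closed. Faltings' annihilator theorem, in the form of [Kaw] and [Ta, Theorem 1.1], says that the following are equivalent:

- some ideal $I$ with $V(I)\subseteq V'$ kills $H^k_V(R)$ for all $k\le j$;
- $\operatorname{ht}(q/p)+\operatorname{depth}R_p>j$ for all $p\subseteq q$ with $p\notin V'$ and $q\in V$.

Our criterion says that the first statement holds for $V=\phi(n)$ and $V'=\phi(n-j)$, for all $n,j$. For given $p\subseteq q$, the strongest resulting inequality has $n=f(q)$ and $j=f(q)-f(p)-1$. It is the inequality in the theorem. ∎

## 8. Proof of Theorem D

Fix a prime number $\ell$, and put

$$\Lambda_0=\Big\{\sum a_ix^i\in\mathbb Z_\ell[[x]]:\ell\mid a_1\Big\},\qquad\Lambda=\Lambda_0[[z]].$$

These are complete local domains. The ring $\Lambda_0$ has dimension two and depth one. The exact sequence

$$0\to\Lambda\to\mathbb Z_\ell[[x,z]]\to\mathbb F_\ell[[z]]\to0$$

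shows that $\Lambda$ has dimension three and depth two. It also shows that the second local cohomology module of $\Lambda$ is $Q=H^1_{(z)}(\mathbb F_\ell[[z]])$. This module has infinite length and is killed by $\ell$.

Heitmann proved that a complete local ring of depth at least two, in which no nonzero element of the prime ring is a zerodivisor, is the completion of a noetherian local unique factorization domain [He]. Let $(R,\mathfrak m)$ be such a domain with $\widehat R=\Lambda$. Mixed characteristic ensures that the element $\ell$, which kills $H^2_{\mathfrak m}(R)=Q$, is a nonzero element of $R$.

Since $\Lambda$ is a domain, $R$ is catenary, and $f=\operatorname{ht}$ is a codimension function. Since $R$ is normal, $R_p$ is Cohen–Macaulay for $p\ne\mathfrak m$.

*The ring is not a quotient of a Cohen–Macaulay ring.* The maximal ideal of $\Lambda_0$ generates a nonmaximal prime $P$ of $\Lambda$, and $\Lambda_P$ is not Cohen–Macaulay. But $R_{P\cap R}$ is Cohen–Macaulay. So the formal fibre over $P\cap R$ is not Cohen–Macaulay. Quotients of Cohen–Macaulay rings have Cohen–Macaulay formal fibres [EGA, 6.3.8].

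*The cosilting complex is cotilting.* The only nonzero module $H^j_{\phi(n)}(R)$ with $j<n$ is $H^2_{\phi(3)}(R)=Q$. We have $V(\operatorname{Ann}Q)\subseteq V(\ell)\subseteq\phi(1)$. So Theorem C applies.

*The silting complex is tilting.* By [HNS, Theorem 1.1], this complex is $T=\bigoplus_p\mathbf R\Gamma_pR_p[\operatorname{ht}p]$. Its cohomology lies in degrees $-1$ and $0$. We have $H^{-1}T=Q$, and $H^0T=\bigoplus_pH_p^{\operatorname{ht}p}(R_p)$ is $\ell$-divisible. For any set $I$, the only possibly nonzero group $\operatorname{Hom}(T,T^{(I)}[k])$ with $k<0$ is

$$\operatorname{Hom}(T,T^{(I)}[-1])=\operatorname{Hom}_R(H^0T,Q^{(I)}).$$

It vanishes because $\ell Q=0$. ∎

**Remark.** In this example each $R_q^h$ is a catenary domain on which $f$ is the height function. So there are no gaps, and the conditions of Theorem A are vacuous. Nevertheless the heart is not locally coherent. Indeed, (1) gives $H_f^{-1}R=Q[-3]$, and multiplication by $\ell$ on $R$ yields an exact sequence

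$$0\to Q[-3]\to H^0_f(R/\ell R[-1])\to\ker(\ell\,|\,H^0_fR)\to0.$$

By Lemma 2.1, the middle term is f.p. and the left term is not f.g. Hence $\ker(\ell\,|\,H^0_fR)$ is not f.p. So Theorem A does not extend verbatim to all noetherian rings.
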